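\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\CW}{\mathcal W}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
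\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[2]{\bigskip\noindent{\bf Step #1: #2.}\ }

\begin{document}

\title[Almost sure blow-up for the 2D stochastic Keller--Segel model]
{The two-dimensional stochastic Keller--Segel model blows up almost surely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounded planar domain, a small population of cells governed by the Keller--Segel model never collapses. We show that this is no longer true in the presence of multiplicative noise, however weak. We consider the fully parabolic system
\[
\begin{cases}
du=\big(r_u\Delta u-\chi\Div(u\nabla v)\big)\,dt+u\circ d\CW_1,\\
dv=\big(r_v\Delta v-\alpha v+\beta u\big)\,dt+v\circ d\CW_2,
\end{cases}
\]
with Neumann boundary conditions, for which Hausenblas, Mukherjee and Tran proved global existence on an interval. The Wiener processes are regular in space and mildly non-degenerate, and $\alpha$ exceeds the It\^o correction of the second equation. We prove that in every smooth bounded planar domain, for all $r_u,r_v,\chi,\beta>0$ and every initial condition with positive mass, the solution blows up in finite time with probability one. Moreover, the blow-up time tends to zero in probability as the mass tends to infinity, uniformly in the shape of the initial condition. For both the It\^o and the Stratonovich interpretation, blow-up before any prescribed time has positive probability.
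\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} Chemotaxis, Keller--Segel model, stochastic partial differential equations, finite-time blow-up, critical mass.

\noindent\textbf{AMS subject classification (2020):} Primary 60H15, 35B44, 92C17; Secondary 35K51, 35Q92.

\section{Introduction}

Cells which secrete a chemical and move up its gradient tend to gather. The standard description of this process, due to Patlak \cite{patlak} and to Keller and Segel \cite{KS}, is the system
\begin{equation}\label{det}
\partial_tu=r_u\Delta u-\chi\Div(u\nabla v),\qquad
\partial_tv=r_v\Delta v-\alpha v+\beta u,
\end{equation}
with Neumann boundary conditions. Here $u$ is the density of the cells and $v$ that of the signal. The constants $r_u,r_v$ are their diffusivities, $\chi$ measures the response of the cells, and $\beta,\alpha$ are the rates at which the signal is produced and degraded.

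The central question about \eqref{det} is whether aggregation ends in a singularity. In a smooth bounded planar domain the answer depends on the conserved mass $\int u$. Below $4\pi r_ur_v/(\chi\beta)$ all solutions are global \cite{NSY}. For larger masses there are unbounded solutions \cite{HWang}, and under radial symmetry some solutions are known to blow up in finite time \cite{HV,mizoguchi}; see \cite{heihoff} for a recent account. Global solutions exist for every mass, for instance the constant ones.

To account for the fluctuations which \eqref{det} leaves out, Hausenblas, Mukherjee and Tran \cite{HMT} added the Stratonovich noises $u\circ d\CW_1$ and $v\circ d\CW_2$ to the two equations. They proved global existence on an interval, and later pathwise uniqueness \cite{HMT2}. In dimension three and higher there is a local theory in critical spaces \cite{choi}. In dimension two, global solutions of fully parabolic stochastic systems have been obtained after changing the model, either by a logistic damping \cite{HJR} or by a superlinear It\^o noise \cite{WLH,CZ}.

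The known results on stochastic blow-up concern the parabolic--elliptic simplification, where the second moment of $u$ satisfies a closed identity. The closest to ours is that of Misiats, Stanzhytskyi and Topaloglu \cite{MST}. They showed on $\RR^2$ that a multiplicative noise produces blow-up with positive probability from any non-zero initial condition. For conservative noise see \cite{MST,MT}, and \cite{FGL} for the opposite effect. We know of no blow-up result for the fully parabolic system with noise.

In this article we determine what happens to the model of \cite{HMT} in two dimensions. Under natural assumptions on the noise, \emph{every non-zero solution blows up in finite time, almost surely}. Thus the critical mass disappears, and so do the global solutions of large mass. The noise may be arbitrarily weak, and no symmetry is imposed on the domain or on the data.

It is easy to see that the noise makes the mass large from time to time. The difficulty is that a large mass does not force blow-up in \eqref{det}, that nothing is known about the shape of the solution at those times, and that there is no closed identity for the second moment. We therefore argue by contradiction, and each of the two noises has its own role.

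First, we bound the dissipation of the free energy, uniformly for all initial conditions of large mass. The obstacle is that very narrow spikes may dissipate almost nothing. We show that such a spike has a mass extremely close to $8\pi r_ur_v/(\chi\beta)$, and the noise $\CW_1$ does not allow a local mass to stay near a fixed value. Second, the bound lets us pass to the limit of infinite mass. In the limit the cells lie on level ridges or on flat parts of the graph of $v$. During a time $s$ the noise $\CW_2$ tilts this graph by an amount of order $\sqrt s$, whereas the drift moves it only by $O(s)$ in $L^2$. We prove that neither ridges nor flat parts can survive this.

Several ingredients have a history. The quantity $\partial^2v-\frac12(\partial v)^2$ and the linear equation for $e^{-v/2}$ are classical for the Liouville equation. They were used to prove mass quantization for stationary problems by Nagasaki and Suzuki \cite{NS}; see also \cite{RZ}. Our limit states satisfy a stress--energy relation of the kind found by Sandier and Serfaty \cite{SS} for Ginzburg--Landau vortices, whose solutions were described by Rodiac \cite{rodiac}. Our source term is only square integrable, so we prove the structure that we need directly. The use of $\CW_1$ is modelled on the It\^o--Tanaka bound for occupation times, and that of $\CW_2$ is in the spirit of true roughness \cite{FS}.

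\section{The Main Result}

Let $\CO\subset\RR^2$ be a bounded domain with $C^\infty$ boundary and outer normal $\nu$. Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\PP)$ be a filtered probability space satisfying the usual conditions. It carries independent standard Brownian motions $\beta^{(i)}_k$, $k\ge0$, $i=1,2$. We put
\[
\CW_i(t,x)=\sum_{k\ge0}e^{(i)}_k(x)\,\beta^{(i)}_k(t),\qquad
\gamma_i(x)=\sum_{k\ge0}e^{(i)}_k(x)^2 .
\]
For constants $r_u,r_v,\chi,\beta>0$ and functions $a,\alpha\in C^1(\bO)$ we consider
\begin{equation}\label{sys}
\begin{cases}
du=\big(r_u\Delta u-\chi\Div(u\nabla v)+au\big)\,dt+u\circ d\CW_1,\\
dv=\big(r_v\Delta v-\alpha v+\beta u\big)\,dt+v\circ d\CW_2,\\
\partial_\nu u=\partial_\nu v=0\text{ on }\partial\CO,\qquad (u,v)(0)=(u_0,v_0).
\end{cases}
\end{equation}
The model of \cite{HMT} has $a=0$ and constant $\alpha$. The extra generality covers the It\^o interpretation, which amounts to replacing $(a,\alpha)$ by $(a-\gamma_1/2,\alpha+\gamma_2/2)$.

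\begin{assumption}\label{noise}
The functions $e^{(i)}_k$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\partial_\nu e^{(i)}_k=0$ on $\partial\CO$, and $\sum_k\|e^{(i)}_k\|_{H^4}^2<\infty$ for $i=1,2$.
\item $e^{(1)}_0$ is a non-zero constant.
\item The vectors $\nabla e^{(2)}_k(x)$, $k\ge0$, span $\RR^2$ if $x\in\CO$, and span the tangent line if $x\in\partial\CO$.
\end{enumerate}
\end{assumption}

\begin{remark}
Let $(\psi_k,\mu_k)$ be the normalised eigenfunctions and the eigenvalues of $-\Delta$ with Neumann boundary conditions. One may take $e^{(i)}_k=c_i(1+\mu_k)^{-\delta/2}\psi_k$ with $\delta>5$ and arbitrary $c_i\ne0$. These are cylindrical Wiener processes on Bessel potential spaces, as in \cite{HMT}, with a higher index. On a disc three Brownian motions suffice: a constant mode in $\CW_1$, and the two first non-constant eigenfunctions in $\CW_2$.
\end{remark}

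\begin{assumption}\label{init}
The functions $u_0\in C(\bO)$ and $v_0\in W^{1,4}(\CO)$ are non-negative, and $u_0\not\equiv0$.
\end{assumption}

\begin{definition}
A \emph{solution} up to a stopping time $\tau$ is an adapted process $(u,v)$, continuous on $[0,\tau)$ with values in $C(\bO)\times W^{1,4}(\CO)$, such that $e^{-\CW_1}u$ and $e^{-\CW_2}v$ belong to $C^{1,2}((0,\tau)\times\bO)$ and \eqref{sys} holds at every point $x$.
\end{definition}

By Lemma \ref{local} below there is a unique maximal solution. From now on $\tau$ denotes its lifetime, and
\begin{equation}\label{blow}
\limsup_{t\uparrow\tau}\|u(t)\|_{L^\infty}=\infty\quad\text{on }\{\tau<\infty\}.
\end{equation}

\begin{theorem}\label{main}
Let Assumption \ref{noise} hold, and consider initial conditions satisfying Assumption~\ref{init}.
\begin{enumerate}[label=(\alph*)]
\item If $a\ge0$ and $\alpha>\gamma_2/2$ on $\bO$, then for every initial condition
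\[
\PP(\tau<\infty)=1 .
\]
\item Let $a,\alpha$ be arbitrary. For all $T,K,\ep>0$ there is $M_*>0$ such that
\[
\PP(\tau\le T)\ge1-\ep\qquad\text{whenever}\quad \int_\CO u_0\ge M_*\quad\text{and}\quad\int_\CO v_0\le K\int_\CO u_0 .
\]
\end{enumerate}
\end{theorem}

The following consequence applies to both interpretations of the noise. It is proved in Appendix~\ref{app}.

\begin{corollary}\label{cor}
Let Assumptions \ref{noise} and \ref{init} hold, and let $a,\alpha$ be arbitrary. Then $\PP(\tau\le T)>0$ for every $T>0$.
\end{corollary}

\begin{remark}
The condition $\alpha>\gamma_2/2$ says that the degradation rate is still positive in the It\^o form of the equation. For given $\alpha>0$ it holds for all sufficiently weak noises. It enters only in Step~V, as does the condition $a\ge0$, and we make no claim of almost sure blow-up without these conditions. Assumption \ref{noise}(iii) cannot be omitted: if $a$, $\alpha$ and both noises are constant in space, then the spatially constant solutions are global.
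\end{remark}

The proof has five steps. Step I shows that a sufficiently strong concentration carries an almost critical mass. In Step II we use this to correct the free energy, and obtain a bound on the dissipation which is uniform in the initial condition. Step III is a deterministic rigidity result for the states that arise when the mass tends to infinity. In Step IV we pass to this limit and prove part (b). In Step V we deduce part (a).

\section{Proof of Theorem \ref{main}}

\subsection{The It\^o form and the pathwise form of the system}
After multiplying $u$ by $\chi\beta/(r_ur_v)$ and $v$ by $\chi/r_u$, we may assume $\chi=r_u$ and $\beta=r_v$. With
\[
J=\nabla u-u\nabla v,\qquad f=\Delta v+u,
\]
the It\^o form of \eqref{sys} is
\begin{equation}\label{ito}
du=\big(r_u\Div J+(a+\tfrac{\gamma_1}2)u\big)dt+u\,d\CW_1,\qquad
dv=\big(r_vf-(\alpha-\tfrac{\gamma_2}2)v\big)dt+v\,d\CW_2 .
\end{equation}
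By the product rule, \eqref{sys} is also equivalent to the following Neumann problem for $U=e^{-\CW_1}u$ and $z=e^{-\CW_2}v$:
\begin{align}
\partial_tU&=r_u\Big[\Delta U+\Div\big(U\nabla(2\CW_1-v)\big)+U\big(|\nabla\CW_1|^2-\Delta\CW_1-\nabla\CW_1\cdot\nabla v\big)\Big]+aU,\label{eqU}\\
\partial_tz&=r_v\Big[\Delta z+2\nabla\CW_2\cdot\nabla z+\big(\Delta\CW_2+|\nabla\CW_2|^2\big)z+e^{-\CW_2}u\Big]-\alpha z.\label{eqz}
\end{align}
The right-hand side of \eqref{eqz} equals $e^{-\CW_2}(r_vf-\alpha v)$. We write $X\lesssim Y$ for $X\le CY$. On bounded time intervals the Neumann heat semigroup satisfies (see \cite{winkler})
\begin{equation}\label{heat}
\|e^{t\Delta}g\|_{L^q}+t^{1/2}\|\nabla e^{t\Delta}g\|_{L^q}\lesssim t^{\frac1q-\frac1p}\|g\|_{L^p}\quad(1\le p\le q\le\infty),
\end{equation}
and, by duality, $\|e^{t\Delta}\Div g\|_{L^\infty}\lesssim t^{-3/4}\|g\|_{L^4}$.

\begin{lemma}\label{local}
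System \eqref{sys} has a unique maximal solution. It satisfies \eqref{blow} and the strong Markov property, and $u>0$, $v\ge0$ on $(0,\tau)\times\bO$.
\end{lemma}

\begin{proof}
The deterministic argument of \cite[Theorem 3.1]{HWin} applies path by path. Indeed, the paths of $\CW_i$ are H\"older continuous with values in $H^4(\CO)\subset C^{2,1/2}(\bO)$. By the semigroup estimates, the Duhamel map of \eqref{eqU}--\eqref{eqz} is a contraction on a ball of $C([0,t_0];C(\bO)\times W^{1,4}(\CO))$. Here $t_0$ depends only on the norm of the initial condition and on $\sup\|\CW_i\|_{C^2}$. Parabolic regularity makes the solution classical for $t>0$, and the maximum principle gives the signs. If $u$ is bounded on a bounded time interval, then the linear equation \eqref{eqz} bounds $z$ in $W^{1,4}$ there, so the solution can be continued. This proves \eqref{blow}.

The solution up to time $t$ depends continuously on the initial condition and on the paths up to time $t$, so it is adapted. By uniqueness, after a stopping time it is the solution driven by the subsequent increments of the noise. This gives the strong Markov property.
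\end{proof}

Let $M_u(t)=\int_\CO u(t)$ and $\langle g\rangle=M_u^{-1}\int_\CO gu$. From \eqref{ito} we obtain, for $t<\tau$,
\begin{equation}\label{mass}
d\log M_u=\Big(\langle a\rangle+\frac12\sum_k\big(\langle (e^{(1)}_k)^2\rangle-\langle e^{(1)}_k\rangle^2\big)\Big)dt+\sum_k\langle e^{(1)}_k\rangle\,d\beta^{(1)}_k .
\end{equation}
The drift is bounded and is at least $\min a$. The rate of quadratic variation lies between $(e_0^{(1)})^2$ and $\max\gamma_1$.

\begin{lemma}\label{lin}
Let $T,K,M>0$ and $t\in[T/2,T]$ with $t<\tau$. Suppose that $\int v_0\le KM$, and that $\|\CW_2\|_{C^2}\le K$ and $M/K\le M_u\le KM$ on $[0,t]$. Then
\[
\|v(t)\|_{W^{1,11/6}}\le CM\qquad\text{and}\qquad v(t)\ge cM\ \text{ on }\bO .
\]
For fixed coefficients in \eqref{sys}, the constant $C$ depends only on $T,K$, and $c>0$ depends only on $T,K$ and the path of $\CW_2$.
\end{lemma}

\begin{proof}
By \eqref{eqz} and \eqref{heat}, for $0<s\le t$,
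\[
\|z(s)\|_{W^{1,11/6}}\lesssim Ms^{-21/22}+M\int_0^s(s-r)^{-21/22}dr+\int_0^s(s-r)^{-1/2}\|z(r)\|_{W^{1,11/6}}\,dr .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{henry} gives the upper bound. The Green function of the linear Neumann problem \eqref{eqz} does not depend on $u$. It is continuous \cite{GM}, and positive by the strong maximum principle. It thus has a positive minimum for source times in $[0,T/4]$ and observation times in $[T/2,T]$. This gives the lower bound.
\end{proof}

\subsection{Proof of the main result}
We identify $\RR^2$ with $\mathbb C$, and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. The disc with centre $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We use the Cauchy transform $\CC g=\frac1{\pi x}*g$ and the Beurling transform $\CB=\partial\CC$; see \cite[Chapter 4]{AIM}. They satisfy $\db\CC g=g$ and $\db\CB g=\partial g$. The operator $\CB$ is of weak type $(1,1)$. It is bounded on $L^q$ for $1<q<\infty$, and its norm tends to $1$ as $q\to2$. We fix a radial $\kappa\in C_c^\infty(B_2)$ with $0\le\kappa\le1$ and $\kappa=1$ on $B_1$.

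\step{I}{A strong concentration has mass close to $8\pi$}
In this step $u>0$ is any Lipschitz function and $v$ is any $C^2$ function on $\overline B_4$. All constants are absolute. With $J$ and $f$ defined as above, put
\[
R=1+\int_{B_4}\Big(u+\frac{|J|^2}u+f^2+|\nabla v|^2\Big),\qquad S=\partial^2v-\tfrac12(\partial v)^2 .
\]
Since $\Delta=4\partial\db$ and $\Delta v=f-u$, we have in the sense of distributions
\begin{equation}\label{dbarS}
4\db S=\partial f-f\,\partial v-(\partial u-u\,\partial v).
\end{equation}

\begin{claim}\label{schwarz}
We have $\|S\|_{L^{3/2}(B_3)}\lesssim R$, and for all $s>0$
\[
\big|\{x\in B_3:|\nabla v|^2>s\}\big|\lesssim\frac1s\int_{B_4}u+\Big(\frac Rs\Big)^{3/2}.
\]
\end{claim}

\begin{proof}
We extend the arguments of $\CB$ and $\CC$ by zero outside $B_4$. The functions
\[
4S-\CB f+\CC(f\,\partial v+\partial u-u\,\partial v)\qquad\text{and}\qquad 4\partial^2v-\CB(f-u)
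\]
are holomorphic in $B_4$. We have $\|f\|_{L^2}+\|f\nabla v\|_{L^1}+\|J\|_{L^1}\lesssim R$, and $\CC$ maps $L^1(B_4)$ into $L^{3/2}(B_4)$. By the mean value property, tested with a fixed smooth radial function, both holomorphic functions are $O(R)$ on $B_3$. This proves the first bound. It also shows that
\[
|\nabla v|^2=8|\partial^2v-S|\le2|\CB u|+g\quad\text{on }B_3,\qquad\text{where }\|g\|_{L^{3/2}(B_3)}\lesssim R.
\]
The second bound follows from the weak type of $\CB$ and Chebyshev's inequality.
\end{proof}

\begin{claim}\label{bubble}
There is a constant $C_0$ with the following property. If $\|\nabla v\|_{L^4(B_1)}\ge C_0R^{12}$, then there are $x_0\in\overline B_1$ and $r\in\{2^{-k}:k\ge1\}$ such that $r\lesssim\|\nabla v\|_{L^4(B_1)}^{-1/6}$ and
\[
\Big|\int u(x)\,\kappa\Big(\frac{x-y}r\Big)dx-8\pi\Big|\le r^{3/2}\qquad\text{for all }y\in B_{r/2}(x_0).
\]
\end{claim}

\begin{proof}
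\emph{(a) Approximation by polynomials.} The positive function $h=e^{-v/2}$ satisfies $\partial^2h=-\frac12Sh$. Let $\CP$ be the real span of $1,x_1,x_2,|x|^2$. For real $g\in C^2(\overline B_1)$,
\[
\inf_{P\in\CP}\|g-P\|_{W^{2,3/2}(B_1)}\lesssim\|\partial^2g\|_{L^{3/2}(B_1)} .
\]
Indeed, $\partial^2g$ represents the trace-free part of the Hessian. Moreover $\partial\Delta g=4\db\partial^2g$, so it controls $\nabla\Delta g$ in $W^{-1,3/2}$. By Ne\v cas' inequality \cite{necas}, the latter norm controls the distance in $L^{3/2}$ from $\Delta g$ to the constants. It remains to subtract a multiple of $|x|^2$ and apply Poincar\'e's inequality.

Now use scaling, Sobolev embedding and Claim \ref{schwarz}. For $x\in\overline B_1$ and $r\le1$ there is $P\in\CP$ with
\begin{equation}\label{approx}
\|h-P\|_{L^\infty(B_r(x))}+r^{1/2}\|\nabla(h-P)\|_{L^4(B_r(x))}\le\vartheta(r)\sup_{B_r(x)}h,\qquad\vartheta(r):=C_1Rr^{2/3},
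\end{equation}
where $C_1\ge1$. Define $r_*$ by $\vartheta(r_*)=\vartheta_*$, where the small constant $\vartheta_*\le\frac12$ is fixed below. The constant $C_0$ is chosen last.

\emph{(b) The smallest scale.} Let $\lambda$ be the largest number in $(0,r_*]$ such that $\osc_{B_\lambda(x)}v\le1$ for all $x\in\overline B_1$. On each of these discs $h$ is comparable to its supremum, so \eqref{approx} gives $\|\nabla v\|^4_{L^4(B_\lambda(x))}\lesssim\lambda^{-2}$. Covering $B_1$ by $O(\lambda^{-2})$ such discs, we get
\begin{equation}\label{lam}
\lambda\lesssim\|\nabla v\|_{L^4(B_1)}^{-1}\le C_0^{-1}R^{-12}.
\end{equation}
In particular $\vartheta(\lambda)\to0$ and $r_*/\lambda\to\infty$ as $C_0\to\infty$, uniformly in $u,v$. Hence $\osc_{B_\lambda(x_0)}v=1$ for some $x_0\in\overline B_1$. We move the origin to $x_0$ and multiply $h$ by a constant, so that $\sup_{B_\lambda}h=\lambda^2$.

\emph{(c) The profile.} For $r_j=2^j\lambda\le r_*$, let $P_j$ be given by \eqref{approx} on $B_{r_j}$. For $P=b_0+b_1\cdot x+b_2|x|^2$ put $|P|_r=|b_0|+|b_1|r+|b_2|r^2$. This norm is equivalent to the supremum on $B_r$. By \eqref{approx},
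\[
|P_{j+1}-P_j|_{r_{j+1}}\lesssim\vartheta(r_{j+1})\,|P_{j+1}|_{r_{j+1}} .
\]
We have $|P|_{2r}\le4|P|_r$ and $\sum_j\vartheta(r_j)\lesssim\vartheta_*$. For small $\vartheta_*$, iteration therefore gives first $|P_j|_{r_j}\lesssim r_j^2$ and then $|P_j-P_0|_{r_j}\lesssim\vartheta(r_j)r_j^2$. Consequently
\begin{equation}\label{prof0}
|h(x)-P_0(x)|\lesssim\vartheta(\lambda+|x|)\,(\lambda+|x|)^2,\qquad|x|\le r_*/2 .
\end{equation}

Consider the polynomial $\lambda^{-2}P_0(\lambda\,\cdot)$. Its coefficients are bounded, and for large $C_0$ its oscillation on $B_1$ is at least $\frac14$. By \eqref{prof0} and $h>0$, every limit of such polynomials as $C_0\to\infty$ is non-negative on $\RR^2$. A non-negative, non-constant element of $\CP$ has $b_2>0$. By compactness, for large $C_0$ the coefficient $b_2$ of $P_0$ lies between two positive constants which do not depend on $\vartheta_*$. Thus
\begin{equation}\label{prof}
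h(x)=b_2|x|^2\Big(1+O\big(\vartheta(|x|)+\lambda/|x|\big)\Big),\qquad C_2\lambda\le|x|\le r_*/2 .
\end{equation}
We fix $\vartheta_*$ and $C_2\ge1$ so that the error term is at most $\frac12$ in absolute value.

\emph{(d) The mass.} On the annulus $\lambda^{1/2}\le|x|\le2\lambda^{1/2}$, formula \eqref{prof} gives $v=\text{const}-4\log|x|+O(R\lambda^{1/3})$. Since $u=f-\Delta v$, two integrations by parts yield
\begin{equation}\label{core}
\int u(x)\,\kappa(x/\lambda^{1/2})\,dx=8\pi+O(R\lambda^{1/3}).
\end{equation}
To estimate the mass further out, put $g=\sqrt u\,h$. Then $u=g^2/h^2$ and $|J|^2/u=4|\nabla g|^2/h^2$. Let $\bar g(s)$ be the quadratic mean of $g$ on the circle $|x|=s$. By \eqref{prof},
\[
\int_{C_2\lambda}^{r_*/2}\big(\bar g(s)^2+\bar g'(s)^2\big)s^{-3}\,ds\lesssim R .
\]
So $\bar g^2\lesssim R\lambda^2$ somewhere in $[C_2\lambda,2C_2\lambda]$. By the Cauchy--Schwarz inequality, $\bar g(s)^2\lesssim R(\lambda^2+s^4)$ for $\lambda^{1/2}\le s\le r_*/2$. For such $s$ it follows that
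\begin{equation}\label{neck}
\int_{\lambda^{1/2}\le|x|\le s}u\lesssim R(\lambda+s^2).
\end{equation}
Take a dyadic $r\in(\frac12\lambda^{1/6},\lambda^{1/6}]$. By \eqref{lam}, $Rr^{1/2}\lesssim C_0^{-1/12}$. For large $C_0$ we thus have $2\lambda^{1/2}\le r/2$ and $3r\le r_*/2$. If $|y|\le r/2$, then $\kappa((\cdot-y)/r)$ equals $1$ on $B_{r/2}$ and vanishes outside $B_{3r}$. By \eqref{core} and \eqref{neck}, its integral against $u$ is $8\pi+O(Rr^2)$. The error is at most $r^{3/2}$ when $C_0$ is large.
\end{proof}

\step{II}{A corrected Lyapunov functional}
We choose finitely many charts $\Phi_j:\overline B_4\to\bO$ such that the sets $\Phi_j(B_1)$ cover $\bO$. An interior chart is a similarity. A boundary chart maps the closed upper half-disc conformally and diffeomorphically onto a neighbourhood in $\bO$ of a boundary point, with the diameter corresponding to $\partial\CO$. It is extended to the lower half-disc by $\Phi_j(\bar x)=\Phi_j(x)$. Such charts exist by the Riemann mapping theorem and the smoothness of conformal maps up to a smooth boundary.

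Let $u>0$ and $v\ge0$ be in $C^2(\bO)$, with vanishing normal derivatives. Put
\[
u^j=|\Phi_j'|^2\,u\circ\Phi_j,\qquad v^j=v\circ\Phi_j .
\]
Then $u^j$ is Lipschitz, $v^j$ is $C^2$ by the Neumann condition, and $\Delta v^j+u^j=|\Phi_j'|^2f\circ\Phi_j$. The free energy of \eqref{det} and its dissipation are, up to lower order terms and constant factors,
\[
F=\int_\CO\Big(u\log u-uv+\frac12|\nabla v|^2\Big),\qquad D=\int_\CO\Big(\frac{|J|^2}u+f^2\Big).
\]
The number $R_j$ associated with $(u^j,v^j)$ in Step I satisfies
\begin{equation}\label{Rj}
R_j\lesssim1+\int_\CO u+D+\|\nabla v\|_{L^2}^2 .
\end{equation}

For $r\in\{2^{-k}:k\ge1\}$ and $y\in B_2$ we define the local masses
\[
m_{j,r,y}=\int u^j(x)\,\kappa\Big(\frac{x-y}r\Big)dx=\int_\CO u\,\kappa_{j,r,y} .
\]
Here $\kappa_{j,r,y}$ is the sum of $\kappa((\cdot-y)/r)$ over the one or two preimages under $\Phi_j$. It is smooth and non-negative, and pointwise in $\CO$
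\begin{equation}\label{kap}
\int_{B_2}\kappa_{j,r,y}\,dy\lesssim r^2,\qquad\int_{B_2}|\nabla\kappa_{j,r,y}|\,dy\lesssim r .
\end{equation}
Fix a smooth function $G$ which vanishes on $(-\infty,-2]$ and satisfies $1_{[-1,1]}\le G''\le1_{[-2,2]}$. Then $0\le G'\le4$. Define
\begin{align*}
\Psi&=\sum_{j,r}r^{3/4}\int_{B_2}G\Big(\frac{m_{j,r,y}-8\pi}{r^{3/2}}\Big)dy,\\
\Gamma&=\sum_{j,r}r^{-9/4}\int_{B_2}G''\Big(\frac{m_{j,r,y}-8\pi}{r^{3/2}}\Big)\,m_{j,r,y}^2\,dy .
\end{align*}
Only finitely many terms are non-zero, and their number is controlled by $\|u\|_{L^\infty}$. The integrand in $\Psi$ is at most $4r^{-3/2}m_{j,r,y}$. Hence \eqref{kap} gives $0\le\Psi\lesssim\int u$.

So $\Psi$ is small. The quantity $\Gamma$, which will appear as its It\^o correction, is large in the presence of a narrow spike. Indeed, if the hypothesis of Claim \ref{bubble} holds in the $j$th chart, then $\Gamma\gtrsim r^{-1/4}\gtrsim\|\nabla v^j\|_{L^4(B_1)}^{1/24}$. In all cases, therefore,
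\begin{equation}\label{L4}
\|\nabla v\|_{L^4(\CO)}\lesssim\max_jR_j^{12}+\Gamma^{24}.
\end{equation}

\begin{claim}\label{static}
Let $M\ge2$ and suppose that $\int u+\|v\|_{W^{1,11/6}}\le K'M$. Put
\[
w=\frac vM,\qquad\CD=1+\frac{D+\Gamma}{M^2},\qquad\CE=\int_\CO\big(u+u|\log u|+uv\big)+\|v\|_{H^1}^2 .
\]
Then $\|w\|_{H^1}^2\lesssim\CD^{1/4}$ and $\CE\lesssim M^2\CD^{3/8}$. Moreover,
\begin{equation}\label{UI}
\int_\CO(|\nabla w|^2-s)_+\lesssim\frac{\CD^{3/2}}{\sqrt s}+\frac{\log(M\CD)}M,\qquad s\ge1 .
\end{equation}
The constants depend only on $K'$ and $\CO$.
\end{claim}

\begin{proof}
Let $N=\CD+\|\nabla w\|_{L^2}^2$. By \eqref{Rj} and \eqref{L4}, $R_j\lesssim M^2N$ and $\|\nabla v\|_{L^4}\lesssim(M^2N)^{24}$. By Claim \ref{schwarz} and Chebyshev's inequality,
\[
|\{|\nabla w|^2>s\}|\lesssim\min\Big\{\frac1{Ms}+\Big(\frac Ns\Big)^{3/2},\ \frac{(M^2N)^{96}}{s^2}\Big\}.
\]
We integrate the first bound up to $M(M^2N)^{96}$ and the second beyond this value. The result is \eqref{UI} with $N$ in place of $\CD$. Next, $\min(|\nabla w|^2,s)\le s^{1/12}|\nabla w|^{11/6}$. Taking $s=N^3$, we find
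\[
\|\nabla w\|_{L^2}^2\lesssim N^{1/4}+1+M^{-1}\log(MN)\lesssim N^{1/4}.
\]
Hence $N\lesssim\CD$. Since $\|w\|_{L^2}\lesssim1$, this proves \eqref{UI} and the bound on $\|w\|_{H^1}$.

The embedding $W^{1,1}\subset L^2$ and the identity $\nabla u=J+u\nabla v$ give
\[
\|u\|_{L^2}\lesssim M+\|J\|_{L^1}+\|u\|_{L^1}^{1/2}\|u\|_{L^2}^{1/2}\|\nabla v\|_{L^4},\qquad\|J\|_{L^1}\lesssim M^{3/2}\CD^{1/2}.
\]
So $\|u\|_{L^2}$ is bounded by a fixed power of $M\CD$. Jensen's inequality then yields $\int u|\log u|\lesssim M\log(M\CD)$.

Finally, $\int uv=\|\nabla v\|_{L^2}^2+\int fv$. For the Neumann Laplacian we have $\|(1-\Delta)^{-1}f\|_{L^2}\lesssim\|v\|_{L^2}+\|u\|_{L^1}\lesssim M$. By interpolation,
\[
\Big|\int fv\Big|\le\|f\|_{L^2}^{1/2}\,\|(1-\Delta)^{-1}f\|_{L^2}^{1/2}\,\|v\|_{H^1}\lesssim M^2\CD^{1/4+1/8}.\qedhere
\]
\end{proof}

We return to the solution of \eqref{sys}. Let $T>0$ and $K>1$, and suppose that $M:=\int u_0\ge2$ and $\int v_0\le KM$. Put
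\begin{equation}\label{theta}
\theta=T\wedge\tau\wedge\inf\big\{t<\tau:\ \|\CW_2(t)\|_{C^2}\ge K\ \text{ or }\ M_u(t)\notin(M/K,KM)\big\}.
\end{equation}
By Lemma \ref{lin}, Claim \ref{static} applies at every time $t\in[T/2,\theta)$, with $K'$ depending only on $T$ and $K$.

\begin{claim}\label{energy}
There is a constant $C(T,K)$, independent of $M$ and of the initial condition, such that
\[
\EE\int_{T/2}^T1_{\{t<\theta\}}\,\CD(t)^{9/16}\,dt\le C(T,K).
\]
\end{claim}

\begin{proof}
On $(0,\tau)$ we may apply It\^o's formula to $F(e^{\CW_1}U,e^{\CW_2}z)$, since this expression is smooth in $(\CW_1,\CW_2)$ and is $C^1$ in time when they are frozen. By \eqref{ito} and integration by parts,
\[
dF=\Big(-r_u\int\frac{|J|^2}u-r_v\int f^2+b\Big)dt+\sum_kF_1[e^{(1)}_k]\,d\beta^{(1)}_k+\sum_kF_2[e^{(2)}_k]\,d\beta^{(2)}_k ,
\]
where
\begin{gather*}
F_1[e]=\int(\log u+1-v)\,ue,\qquad F_2[e]=\int\big(\nabla v\cdot\nabla(ve)-uve\big),\\
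b=F_1[a+\tfrac{\gamma_1}2]-F_2[\alpha-\tfrac{\gamma_2}2]+\frac12\int\gamma_1u+\frac12\sum_k\|\nabla(ve^{(2)}_k)\|_{L^2}^2 .
\end{gather*}
Clearly $|F_i[e]|\lesssim\CE\|e\|_{C^1}$ and $|b|\lesssim\CE$.

For a local mass we have
\[
dm_{j,r,y}=\int\Big(-r_uJ\cdot\nabla\kappa_{j,r,y}+(a+\tfrac{\gamma_1}2)u\kappa_{j,r,y}\Big)dx\,dt+\sum_k\Big(\int u\kappa_{j,r,y}e^{(1)}_k\Big)d\beta^{(1)}_k .
\]
By \eqref{kap} and $0\le G'\le4$, the first order part of the drift of $\Psi$ is bounded in absolute value by
\[
C\sum_r r^{-3/4}\big(r\|J\|_{L^1}+r^2M_u\big)\lesssim\|J\|_{L^1}+M_u .
\]
In the same way, the rate of quadratic variation of $\Psi$ is $O(M_u^2)$. All second order terms are non-negative because $G$ is convex. Those with $k=0$ add up to $\frac12(e^{(1)}_0)^2\Gamma$, by Assumption \ref{noise}(ii).

Let $Y=(\Psi-F)/M^2$. By Claim \ref{static}, on $[T/2,\theta)$ the drift of $Y$ is at least $c\CD-C\CD^{1/2}$, its rate of quadratic variation is at most $C\CD^{3/4}$, and $|Y|\le C\CD^{3/8}$. Put
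\[
\Theta(y)=\int_0^y(1+s^2)^{-7/12}ds.
\]
This function is bounded, and $|\Theta''|\le\Theta'\le1$. The drift of $\Theta(Y)$ is at least
\[
\Theta'(Y)\big(c\CD-C\CD^{3/4}\big)\ge\tfrac c2\,\Theta'(Y)\CD-C'\ge c'\CD^{9/16}-C' .
\]
We integrate from $T/2$ to stopping times which increase to $\theta$ and localise the martingale part, and take expectations on $\{\theta>T/2\}$. As $\Theta$ is bounded, monotone convergence gives the claim.
\end{proof}

\step{III}{Rigidity of the limit states}
This step is deterministic. We call a real function $w\in H^1(B_4)$ \emph{balanced} if there is a real $g\in L^2(B_4)$ such that, in the sense of distributions,
\begin{equation}\label{bal}
\rho:=g-\Delta w\ge0\qquad\text{and}\qquad\db(p^2)=gp,\quad\text{where }p=2\partial w .
\end{equation}
The second condition reads $\Div(\nabla w\otimes\nabla w-\frac12|\nabla w|^2\mathrm{Id})=g\nabla w$. It is a weak form of $\rho\nabla w=0$, and it is invariant under the exchange of the two coordinates. We write $[w]$ for the infimum of $\|w\|_{H^1}+\|g\|_{L^2}$ over all such $g$.

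The ridge $w=-|x_1|$ is balanced, so $p$ need not be regular. It is, however, regular up to its sign.

\begin{claim}\label{double}
If $w$ is balanced, then $Z=p^2/|p|$, with $Z=0$ where $p=0$, satisfies $\|Z\|_{H^1(B_3)}\lesssim[w]$.
\end{claim}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(B_4)$ equal $1$ on $B_3$. Put $\tilde p=\zeta p$, $\psi=\tilde p^2$ and $\tilde g=\zeta g+2p\db\zeta\in L^2$. Then $\db\psi=\tilde g\tilde p$, so $\psi=\CC(\tilde g\tilde p)$. If $\tilde p\in L^s$ with $s\ge2$, it follows that $\psi\in L^{s'}$, that is $\tilde p\in L^{2s'}$, for all $s'<s$. By iteration $\tilde p\in L^s$ for all finite $s$. Hence $\psi\in W^{1,q}$ for all $q<2$.

For $\delta>0$ put $\omega=(\delta+|\psi|^2)^{-1/4}$ and $Z_\delta=\omega\psi$. The derivatives of $Z_\delta$ with respect to $\psi$ and $\bar\psi$ have moduli in $[\frac34\omega,\omega]$ and $[0,\frac14\omega]$, respectively. Since $\omega|\db\psi|\le|\tilde g|$, the chain rule gives
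\[
|\db Z_\delta|\le|\tilde g|+\tfrac14\omega|\partial\psi|,\qquad|\partial Z_\delta|\ge\tfrac34\omega|\partial\psi|-\tfrac14|\tilde g| .
\]
Thus $|\db Z_\delta|\le\frac13|\partial Z_\delta|+2|\tilde g|$. On the other hand $\partial Z_\delta=\CB\db Z_\delta$, and the norm of $\CB$ on $L^q$ is at most $2$ for $q$ close to $2$. So $\|\nabla Z_\delta\|_{L^q}\lesssim\|\tilde g\|_{L^2}$, uniformly in such $q<2$ and in $\delta$. Let $q\uparrow2$ and $\delta\downarrow0$.
\end{proof}

Let $w$ be balanced, and write
\[
V=\nabla w,\qquad\sigma=\sign V_1,\qquad\Sigma=(-2,2)^2\subset B_3.
\]
Since $|V|=|Z|$, we have $w\in W^{1,q}(B_3)$ for all finite $q$, and $w$ is continuous there. If $Z,Z'$ correspond to two vectors $V,V'$, then $\min_\pm|V\pm V'|\le|Z-Z'|$. So every even Lipschitz function of $V$, for example $|V_1|$, is a Lipschitz function of $Z$ and belongs to $H^1(B_3)$. By a \emph{cut-off} we mean an even function $\eta\in C_c^\infty(\{\xi\in\RR^2:\xi_1\ne0\})$ with $0\le\eta\le1$.

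\begin{claim}\label{BV}
Let $w$ be balanced.
\begin{enumerate}[label=(\alph*)]
\item On almost every horizontal line in $\Sigma$, the functions $Z$ and $w$ are absolutely continuous, and $\sigma$ is non-increasing on each interval where the continuous function $|V_1|$ is positive. A point of such an interval at which $\sigma$ jumps from $1$ to $-1$ is called a \emph{crest}.
\item For every cut-off $\eta$, the field $A=\sigma\eta(V)V\in H^1(\Sigma)$ satisfies $\partial_2A_1=\partial_1A_2$ almost everywhere on $\{\eta(V)=1\}$.
\item Suppose that almost no horizontal line in $\Sigma$ contains a crest, and that the same holds after exchanging the coordinates. Then $w\in H^2(\Sigma)$ and $\rho\nabla w=0$ almost everywhere in $\Sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\eta$ be a cut-off. The field $X=\sigma\eta(V)V/|V|^2$ is an even function of $V$, so it lies in $H^1\cap L^\infty$. It satisfies $|X_2|\le CX_1$. With $\perp$ denoting rotation by a right angle,
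\[
\sigma\eta(V)\,\mathrm{Id}=X\otimes V+X^\perp\otimes V^\perp .
\]
We mollify $X$, take the divergence, and use $\Div V=g-\rho$ and $\Div V^\perp=0$. In the limit we obtain, on $\Sigma$,
\begin{equation}\label{jump}
\nabla\big(\sigma\eta(V)\big)=-\tilde X\rho+(\text{a field in }L^1),\qquad|\tilde X_2|\le C\tilde X_1 ,
\end{equation}
where $\tilde X$ is a weak-$*$ limit in $L^\infty(\rho)$ of the mollifications. In particular $\sigma\eta(V)\in BV(\Sigma)$, and $\partial_1(\sigma\eta(V))$ is bounded above by an integrable function.

(a) This upper bound passes to almost every horizontal line; see \cite[Section 3.11]{AFP} for the slicing of $BV$ functions. Apply it to a sequence of cut-offs which eventually equal $1$ on any compact subset of $\{\xi_1\ne0\}$. On a compact segment where $|V_1|>0$, we find that the derivative of $\sigma$ is bounded above by an integrable function. As $\sigma$ takes only the values $\pm1$ there, it is non-increasing.

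(b) Let $\tilde\eta$ be a cut-off equal to $1$ on the support of $\eta$. Then $\eta(V)V=\sigma\tilde\eta(V)A$ is a product of bounded $BV$ functions, hence is in $BV$. Since $V$ is a gradient, the distributional curl of $\eta(V)V$ is the integrable function $\nabla(\eta(V))\wedge V$. This function vanishes almost everywhere on $\{\eta(V)=1\}$. The absolutely continuous part of the derivative of a $BV$ function is its approximate differential \cite[Theorem 3.83]{AFP}. Approximate differentials of two functions agree almost everywhere on the set where the functions agree. Since $A=\pm\eta(V)V$ on $\{\sigma=\pm1\}$, assertion (b) follows.

(c) On a line as in (a) without crests, $\sigma$ is locally constant on $\{|V_1|>0\}$, so $\sigma\eta(V)$ is locally absolutely continuous. By slicing, $\partial_1(\sigma\eta(V))$ has no singular part. By \eqref{jump} neither has $\partial_2(\sigma\eta(V))$. Hence $\sigma\eta(V)\in W^{1,1}(\Sigma)$.

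An odd smooth function of $V$ with compact support in $\{\xi_1\neq0\}$ is the product of some $\sigma\eta(V)$ and an even one. So it belongs to $W^{1,1}$. By the hypothesis on vertical lines and a partition of unity, this holds for all odd smooth functions with compact support in $\RR^2\setminus\{0\}$.

Choose $\zeta_n\in C_c^\infty(0,\infty)$ with $0\le\zeta_n\le1$, $|s\zeta_n'(s)|\le C$ and $\zeta_n\to1$ pointwise. Then $p_n=\zeta_n(|p|)p\in W^{1,1}$ and $p_n^2/|p_n|=\zeta_n(|Z|)Z$. The differential of $\xi\mapsto\xi^2/|\xi|$ does not shorten any vector, so $|\nabla p_n|\lesssim|\nabla Z|$. In the limit $p\in H^1(\Sigma)$. Now \eqref{bal} gives $gp=2p\db p=p\Delta w$, that is, $\rho p=0$.
\end{proof}

We say that $\varphi\in C^1(\overline B_4)$ is an \emph{admissible direction} at $w$ if there are numbers $\ep_n\downarrow0$, functions $\varphi_n\to\varphi$ in $C^1(\overline B_4)$, and balanced functions $w_n$ such that
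\begin{equation}\label{adm}
\sup_n\,[w_n]<\infty,\qquad\|w_n-e^{\ep_n\varphi_n}w\|_{L^2(B_4)}=O(\ep_n^2).
\end{equation}
The next claim expresses that a ridge has constant height, and therefore cannot be tilted along its length.

\begin{claim}\label{rigid}
Let $w$ be balanced, with $\inf w>0$, and let $\CL$ be a countable set of admissible directions at $w$. Suppose that for every $x\in\Sigma$ the closure of $\{\nabla\varphi(x):\varphi\in\CL\}$ contains $(1,0)$, and that it contains $(0,1)$ if $x_2\ne0$. Then $w\in H^2(\Sigma)$ and $\rho\nabla w=0$ almost everywhere in $\Sigma$.
\end{claim}

\begin{proof}
We verify the hypothesis of Claim \ref{BV}(c) for horizontal lines, using the vector $(0,1)$. Vertical lines are treated in the same way, using $(1,0)$. Throughout we discard null sets of lines. In particular, on the remaining lines Claim \ref{BV}(a) holds for $w$ and all $w_n$, and the restrictions of the Sobolev functions below agree with their traces.

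\emph{(a) Choice of a small rectangle.} Suppose that the set of $y\neq0$ for which there is a crest $(x^*(y),y)$ has positive outer measure. By countable subadditivity there are $\delta\in(0,1)$ and a subset $E$ of positive outer measure such that, for $y\in E$, the segment $\{|x_1-x^*(y)|\le\delta\}\times\{y\}$ lies in $\Sigma$, and on it
\begin{equation}\label{slope}
|V_1|\ge\delta,\qquad|V|\le1/\delta .
\end{equation}
Put $L=8C_3/\delta^2$, where $C_3\ge1$ is the absolute constant in \eqref{vert} below. After shrinking $E$ once more, there are $\varphi\in\CL$ and $\delta'>0$ with
\begin{equation}\label{tilt}
|\nabla\varphi-(0,1)|\le\frac1{20L}\quad\text{on }B_{\delta'}\big((x^*(y),y)\big),\qquad y\in E .
\end{equation}
Let $\ep_n,\varphi_n,w_n$ be as in \eqref{adm}, and let $Z_n$ correspond to $w_n$. From now on $n$ is large, constants do not depend on $n$, and we write $\ep=\ep_n$.

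Divide $(-2,2)$ into intervals of equal length $\ell\in[\ep^{1/4},2\ep^{1/4}]$. A fixed proportion of them meet $E$. By Claim \ref{double} and \eqref{adm}, one of these, say $I_2$, satisfies
\begin{equation}\label{strip}
\int_{(-2,2)\times I_2}\Big(|\nabla Z|^2+|Z_n|^2+|\nabla Z_n|^2+\ep^{-4}|w_n-e^{\ep\varphi_n}w|^2\Big)\le C\ell .
\end{equation}
Choose $y_0\in E\cap I_2$, and put
\[
x_0=x^*(y_0),\qquad I_1=(x_0-2L\ell,x_0+2L\ell),\qquad Q=I_1\times I_2.
\]

\emph{(b) Almost all lines are good.} We write $O(\ell^\infty)$ for a quantity which is $O(\ell^k)$ for every $k$. Let $\bar Z$ and $\bar Z_n$ be the means over $Q$. By \eqref{strip} and the Sobolev--Poincar\'e inequality,
\[
\|Z-\bar Z\|_{L^q(Q)}+\|Z_n-\bar Z_n\|_{L^q(Q)}\le C_q\ell^{1/2}\qquad\text{for all }q<\infty.
\]
Put $d=|Z-\bar Z|+|Z_n-\bar Z_n|$ and $\CN=\{x\in Q:d>\delta/20\}$. Then $|\CN|=O(\ell^\infty)$. Call $y\in I_2$ \emph{good} if $d\le\delta/10$ on $I_1\times\{y\}$. If $y$ is not good, the one-dimensional Sobolev inequality for $(d-\delta/20)_+$ gives
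\[
\frac\delta{20}\le\int_{I_1}1_\CN\Big(|\nabla d|+\frac d{|I_1|}\Big)(x_1,y)\,dx_1 .
\]
Integrating in $y$, we see that the values which are not good form a set of measure $O(\ell^\infty)$.

The mean $\bar Z$ differs from the mean of $Z$ on $I_1\times\{y_0\}$ by at most $\|\nabla Z\|_{L^1(Q)}/|I_1|=O(\ell^{1/2})$. So \eqref{slope} gives $|\bar Z|\le1/\delta+o(1)$. By \eqref{strip}, the average of $Z_n$ over $I_2$ is bounded in $H^1(-2,2)$ as a function of $x_1$. So $|\bar Z_n|\le C$.

\emph{(c) Every good line has a crest.} Outside $\CN$ we have $|\nabla w|\le2/\delta$ in $Q$. Since $\nabla w\in L^6$, we also have $\|1_\CN\nabla w\|_{L^3}=O(\ell^\infty)$. Hence, for every square $Q'\subset Q$ of side $\ell$,
\begin{equation}\label{vert}
\osc_{Q'}w\le C\sup_{x\in Q'}\int_{Q'}\frac{|\nabla w(x')|}{|x-x'|}\,dx'\le\frac{C_3\ell}\delta ,
\end{equation}
with absolute constants. Moreover, by the Gagliardo--Nirenberg inequality on $\Sigma$,
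\[
\|w_n-w\|_{L^\infty}\lesssim\|w_n-w\|_{L^2}^{1/3}\|w_n-w\|_{W^{1,4}}^{2/3}\lesssim\ep^{1/3}=o(\ell).
\]
Let $\tilde w$ be either $w$ or $w_n$. Comparing with the line $y_0$ and using \eqref{slope}, we find for all $y\in I_2$
\begin{equation}\label{peak}
\tilde w(x_0,y)-\tilde w(x_0\pm L\ell,y)\ge\delta L\ell-2C_3\ell/\delta-o(\ell)\ge\delta L\ell/2 .
\end{equation}
Let $y$ be good. By \eqref{peak}, $|\partial_1\tilde w|\ge\delta/2$ somewhere on $I_1\times\{y\}$, and the oscillation of $|\partial_1\tilde w|$ there is at most $\delta/5$. Thus
\begin{equation}\label{goodslope}
|\partial_1\tilde w|\ge\delta/4,\qquad|\nabla\tilde w|\le C\qquad\text{on }I_1\times\{y\}.
\end{equation}
By Claim \ref{BV}(a) and \eqref{peak}, the function $\tilde w(\cdot,y)$ first increases and then decreases on $I_1$. Its only crest lies within distance $L\ell$ of $x_0$.

\emph{(d) The height of the crest is almost constant.} Fix a cut-off $\eta$, independent of $n$, which equals $1$ on all gradients allowed by \eqref{goodslope}. Let $A$ be the field of Claim \ref{BV}(b) for $\tilde w$. Let $\zeta\in C_c^1(I_1)$ equal $1$ on $[x_0-L\ell,x_0+L\ell]$, be monotone on either side, and satisfy $|\zeta'|\lesssim1/\ell$. Put
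\[
H(y)=\int_{I_1}\big(\zeta A_1+|\zeta'|\tilde w\big)(x_1,y)\,dx_1 .
\]
On a good line $A_1=|\partial_1\tilde w|$. Integration by parts on both sides of the crest then gives $H(y)=2\max_{I_1}\tilde w(\cdot,y)$. Furthermore $H\in H^1(I_2)$, with $\|H'\|_{L^2}\lesssim1/\ell$ and
\[
H'(y)=\int_{I_1}\Big(\zeta(\partial_2A_1-\partial_1A_2)-\zeta'A_2+|\zeta'|\partial_2\tilde w\Big)dx_1 .
\]
For almost every good $y$ the first term vanishes by Claim \ref{BV}(b). The other two cancel, because $\sign\partial_1\tilde w=\sign\zeta'$ wherever $\zeta'\ne0$. So $H'$ vanishes outside a set of measure $O(\ell^\infty)$, and $\osc_{I_2}H=O(\ell^\infty)$. We conclude that there are numbers $h_0\ge\inf w$ and $h_1$, depending on $n$, such that for almost all good $y$
\begin{equation}\label{height}
\max_{I_1}w(\cdot,y)=h_0+O(\ell^\infty),\qquad\max_{I_1}w_n(\cdot,y)=h_1+O(\ell^\infty).
\end{equation}

\emph{(e) The contradiction.} By \eqref{strip} we can choose good values $y'$ in the first quarter and $y''$ in the last quarter of $I_2$ for which \eqref{height} holds and
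\[
\int_{I_1}|w_n-e^{\ep\varphi_n}w|^2dx_1\le C\ep^4.
\]
By \eqref{goodslope}, the difference $w_n-e^{\ep\varphi_n}w$ is uniformly Lipschitz on these two segments. It is therefore $O(\ep^{4/3})$ on them.

Let $P'$ and $P''$ be the crests of $w$ on the two segments. By \eqref{goodslope}, the maxima of $e^{\ep\varphi_n}w$ on the segments are also attained at $P'$ and $P''$. So \eqref{height} gives
\[
e^{\ep\varphi_n(P')}h_0=h_1+O(\ep^{4/3}),\qquad e^{\ep\varphi_n(P'')}h_0=h_1+O(\ep^{4/3}).
\]
Hence $\varphi_n(P'')-\varphi_n(P')=O(\ep^{1/3})=o(\ell)$. But $|P''-P'|\le3L\ell$ and $y''-y'\ge\ell/2$. By \eqref{tilt},
\[
\varphi_n(P'')-\varphi_n(P')\ge\frac\ell2-3L\ell\Big(\frac1{20L}+o(1)\Big)\ge\frac\ell4 .
\]
This is a contradiction.
\end{proof}

\step{IV}{The limit of large mass}
Let $\CL_0$ be the countable set of finite rational combinations of the functions $e^{(2)}_k$.

\begin{claim}\label{rough}
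Almost surely, the following holds for almost every $t>0$. For every $\varphi\in\CL_0$ and every measurable set $\mathcal S\subset(0,\infty)$ of density one at $0$ from the right, there are $s_n\in\mathcal S$ with $s_n\downarrow0$ and
\[
s_n^{-1/2}\big(\CW_2(t+s_n)-\CW_2(t)\big)\longrightarrow\varphi\quad\text{in }C^1(\bO).
\]
\end{claim}

\begin{proof}
Fix $t$, $\varphi$ and a rational $\ep>0$. The number $q=\PP(\|\CW_2(1)-\varphi\|_{C^1}<\ep)$ is positive. Let $X_n$ be the proportion of those $s\in(0,1/n)$ for which
\[
\|s^{-1/2}(\CW_2(t+s)-\CW_2(t))-\varphi\|_{C^1}<\ep.
\]
By Brownian scaling $\EE X_n=q$, so $\EE\limsup X_n\ge q$. By Blumenthal's zero--one law, $\limsup X_n\ge q$ almost surely. In that case these values of $s$ meet $\mathcal S$ arbitrarily close to $0$. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that the assertion fails for some $T,K,\ep$. Then there are solutions $(u_n,v_n)$, driven by the same Wiener processes, with
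\[
M_n:=\int u_n(0)\to\infty,\qquad\int v_n(0)\le KM_n,\qquad\PP(\tau_n>T)\ge\ep .
\]

\emph{(a) Choice of a sample path.} Let $\theta_n$ be given by \eqref{theta}. By \eqref{mass} and Doob's inequality we may increase $K$ so that $\PP(\theta_n<T<\tau_n)\le\ep/3$ for all $n$. By Claim \ref{energy} there is $C$ such that the events
\[
\Omega_n=\Big\{\theta_n=T<\tau_n,\quad\int_{T/2}^T\CD_n^{9/16}\,dt\le C\Big\}
\]
have probability at least $\ep/3$. With positive probability, infinitely many of them occur. We fix such a sample point for which Claim \ref{rough} also holds, and pass to the corresponding subsequence. The rest of the proof is deterministic.

\emph{(b) Passage to the limit.} Put $w_n=v_n/M_n$ and $z_n=e^{-\CW_2}w_n$, for $t\in[T/2,T]$. By Lemma \ref{lin}, $w_n\ge c>0$, and $z_n(t)$ is bounded in $W^{1,11/6}$, a space which is compactly embedded in $L^2$. By \eqref{eqz}, $\|\partial_tz_n\|_{L^2}\lesssim\CD_n^{1/2}$, and this is bounded in $L^{9/8}(T/2,T)$. Along a further subsequence, therefore,
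\[
z_n\to z\ \text{ in }C([T/2,T];L^2(\CO)),\qquad z\in W^{1,9/8}(T/2,T;L^2(\CO)).
\]
In particular, for almost every $t$,
\begin{equation}\label{diff}
\|z(t+s)-z(t)\|_{L^2}=O(s)\qquad\text{as }s\downarrow0 .
\end{equation}
Put $w=e^{\CW_2}z$, so that $w\ge c$. By Fatou's lemma, the measurable function $\Lambda(t)=\liminf_n\CD_n(t)$ is finite almost everywhere.

Fix $t\in(T/2,T)$ with $\Lambda(t)<\infty$. Take a subsequence, depending on $t$, along which $\CD_n(t)\to\Lambda(t)$ and $f_n(t)/M_n$ converges weakly in $L^2$. Since $\Delta w_n(t)$ is bounded in $L^1$, the gradients $\nabla w_n(t)$ are precompact in $L^1_{\rm loc}(\CO)$. So they converge in measure to $\nabla w(t)$. By \eqref{UI} and $M_n\to\infty$, their squares are uniformly integrable. Hence $w_n(t)\to w(t)$ strongly in $H^1(\CO)$.

In the $j$th chart let $w^j=w\circ\Phi_j$, and let $g^j$ be the weak limit of $(\Delta v_n^j+u_n^j)/M_n$ at time $t$. Then
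\[
\rho^j:=g^j-\Delta w^j(t)=\lim_n u_n^j(t)/M_n\ge0.
\]
Divide \eqref{dbarS} by $M_n^2$. The terms linear in $v_n$ and $f_n$ tend to zero as distributions, and the last term is $O(M_n^{-1/2})$ in $L^1$. The limit is $-2\db\big((\partial w^j)^2\big)=-g^j\partial w^j$, which is \eqref{bal}. Thus
\begin{equation}\label{limit}
w^j(t)\text{ is balanced},\qquad[w^j(t)]\lesssim\Lambda(t)^{1/2},\qquad\sum_j\rho^j(\overline B_1)\ge1/K .
\end{equation}

\emph{(c) There are no ridges.} Almost every $t$ satisfies \eqref{diff} and the conclusion of Claim \ref{rough}, and is a point of approximate continuity of $\Lambda$. For such $t$ and $\varphi\in\CL_0$, choose $s_n$ by Claim \ref{rough} with $\mathcal S=\{s:\Lambda(t+s)\le\Lambda(t)+1\}$. Put
\[
\ep_n=\sqrt{s_n},\qquad\varphi_n=\ep_n^{-1}\big(\CW_2(t+s_n)-\CW_2(t)\big).
\]
By \eqref{diff},
\[
w(t+s_n)-e^{\ep_n\varphi_n}w(t)=e^{\CW_2(t+s_n)}\big(z(t+s_n)-z(t)\big)=O(\ep_n^2)\quad\text{in }L^2 .
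\]
The functions $\varphi_n\circ\Phi_j$ are $C^1$, because $\partial_\nu\varphi_n=0$. By \eqref{limit}, $\varphi\circ\Phi_j$ is therefore an admissible direction at $w^j(t)$. By Assumption \ref{noise}(iii), the set $\{\varphi\circ\Phi_j:\varphi\in\CL_0\}$ satisfies the hypothesis of Claim \ref{rigid}.

Hence, for every $j$, we have $w^j(t)\in H^2(\Sigma)$, $\rho^j\in L^2(\Sigma)$ and $\rho^j\nabla w^j(t)=0$ in $\Sigma$. By \eqref{limit}, some $\rho^j$ is not zero on $\Sigma$. We have shown that for almost every $t$
\[
z(t)\in H^2(\CO),\qquad\text{and the set }\ \mathcal Z_t=\{x\in\CO:\nabla w(t,x)=0\}\ \text{ has positive measure.}
\]

\emph{(d) There are no flat parts.} The map $t\mapsto(z(t),1_{\mathcal Z_t})\in H^2(\CO)\times L^1(\CO)$ is measurable. By Lusin's theorem it is approximately continuous almost everywhere. Fix such a time $t$ at which \eqref{diff} and the conclusion of Claim \ref{rough} hold and $|\mathcal Z_t|>0$. There is a set $\mathcal S$ of density one at $0$ along which $z(t+s)\to z(t)$ in $H^2$ and $|\mathcal Z_t\setminus\mathcal Z_{t+s}|\to0$. By interpolation and \eqref{diff}, for $s\in\mathcal S$,
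\[
\|\nabla z(t+s)-\nabla z(t)\|_{L^2}^2\lesssim\|z(t+s)-z(t)\|_{L^2}\,\|z(t+s)-z(t)\|_{H^2}=o(s).
\]
On $\mathcal Z_t\cap\mathcal Z_{t+s}$ we have $\nabla z=-z\nabla\CW_2$ at both times. On this set, therefore,
\[
z(t)\nabla\big(\CW_2(t+s)-\CW_2(t)\big)=\nabla z(t)-\nabla z(t+s)+\big(z(t)-z(t+s)\big)\nabla\CW_2(t+s).
\]
The right-hand side is $o(\sqrt s)$ in $L^2$. Divide by $\sqrt s$ and apply Claim \ref{rough}. We obtain $z(t)\nabla\varphi=0$ almost everywhere on $\mathcal Z_t$, for every $\varphi\in\CL_0$. Since $z(t)>0$ and $|\mathcal Z_t|>0$, this contradicts Assumption \ref{noise}(iii).
\end{proof}

\step{V}{Almost sure blow-up}
It remains to show that a global solution would reach the states covered by part (b).

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $M_v=\int v$, $\varrho=(M_u+M_v)/M_u$ and $\alpha_0=\min(\alpha-\gamma_2/2)>0$. By \eqref{ito}, the drift of $\log(M_u+M_v)$ is at most
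\[
\frac{CM_u-\alpha_0M_v}{M_u+M_v}=-\alpha_0+\frac{C+\alpha_0}\varrho .
\]
By \eqref{mass} and $a\ge0$, the drift of $\log M_u$ is non-negative and bounded. So there is $K\ge\varrho(0)$ such that the drift of $\log\varrho$ is at most $-\alpha_0/2$ whenever $\varrho\ge K$.

Let $N_1$ and $N_2$ be the martingale parts of $\log M_u$ and $\log\varrho$, stopped at $\tau$. Their rates of quadratic variation are bounded. By the exponential martingale inequality and the Borel--Cantelli lemma, there is an almost surely finite $C(\omega)$ with
\begin{equation}\label{incr}
|N_i(t)-N_i(s)|\le C(\omega)\,(1+t-s)^{1/2}\log(2+t),\qquad0\le s\le t .
\end{equation}
Before $\tau$, the rate of $N_1$ is also bounded from below. By a time change and the law of the iterated logarithm, almost surely on $\{\tau=\infty\}$ there are $t_k\to\infty$ with $\log M_u(t_k)\ge\sqrt{t_k}$.

Let $s_k$ be the last time in $[0,t_k]$ at which $\varrho\le K$. Then
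\[
0\le\log\varrho(t_k)-\log\varrho(s_k)\le-\frac{\alpha_0}2(t_k-s_k)+N_2(t_k)-N_2(s_k).
\]
By \eqref{incr}, $t_k-s_k=O(\log^2t_k)$. Using \eqref{mass} and \eqref{incr} again, we get
\[
\log M_u(s_k)\ge\sqrt{t_k}-O(\log^2t_k)\longrightarrow\infty .
\]

Let $\ep>0$, and let $M_*$ be given by part (b) for $T=1$ and this $K$. We have shown that the stopping time
\[
\varsigma=\inf\{t<\tau:\ M_u(t)\ge M_*,\ \varrho(t)\le K\}
\]
is almost surely finite on $\{\tau=\infty\}$. By the strong Markov property and part (b),
\[
\PP(\tau=\infty)\le\PP(\varsigma<\infty,\ \tau>\varsigma+1)\le\ep .
\]
Since $\ep$ is arbitrary, Theorem \ref{main} is proved.
\end{proof}

\appendix
\section{Proof of Corollary \ref{cor}}\label{app}

We keep the notation $M_u,M_v,\varrho$ of Step V. For $b\ge0$ consider \eqref{sys} with $a+b$ in place of $a$. By \eqref{mass} and \eqref{ito}, the drift of $\log M_u$ is then at least $b-C$, and the drift of $\log(M_u+M_v)$ is at most $b+C$. So the drift of $\log\varrho$ is at most $2C$. The constant $C$ and the bounds on the quadratic variations do not depend on $b$. Hence there is $K$, independent of $b$, such that the event $\{\tau>T/2,\ \varrho(T/2)>K\}$ has probability at most $\frac14$.

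Apply Theorem \ref{main}(b) to the original system, with the time $T/2$, this $K$ and $\ep=\frac12$. Let $M_*$ be the resulting mass, and put
\[
\Omega'=\{\tau\le T/2\}\cup\{\tau>T/2,\ M_u(T/2)\ge M_*,\ \varrho(T/2)\le K\}.
\]
For large $b$, this event has probability at least $\frac12$ for the modified system. Adding $b$ to $a$ is the same as adding the drift $bt/e^{(1)}_0$ to $\beta^{(1)}_0$. By Girsanov's theorem, $\PP(\Omega')>0$ for the original system as well. The Markov property at time $T/2$ now gives
\[
\PP(\tau\le T)\ge\tfrac12\,\PP(\Omega')>0 .
\]
This proves the corollary.\qed

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

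\bibitem{CZ} Y. Chen, T. Zhang, Global well-posedness and asymptotic extinction for Keller--Segel systems with superlinear noise, arXiv:2610.36485.

\bibitem{choi} J.-H. Choi, A. Kumar, A. Pitrone, S. Popat, M. Sauerbrey, The stochastic Keller--Segel system in critical spaces, arXiv:2607.27472.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Delayed blow-up by transport noise, \emph{Comm. Partial Differential Equations} 46 (2021).

\bibitem{FS} P. Friz, A. Shekhar, Doob--Meyer for rough paths, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013).

\bibitem{GM} M. G. Garroni, J.-L. Menaldi, \emph{Green Functions for Second Order Parabolic Integro-Differential Problems}, Longman, 1992.

\bibitem{HJR} E. Hausenblas, B. Jidjou Moghomye, P. A. Razafimandimby, Well-posedness of 2D stochastic parabolic-parabolic Keller--Segel system with logistic source, arXiv:2610.22458.

\bibitem{HMT} E. Hausenblas, D. Mukherjee, T. Tran, The one-dimensional stochastic Keller--Segel model with time-homogeneous spatial Wiener processes, \emph{J. Differential Equations} 310 (2022), 506--554.

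\bibitem{HMT2} E. Hausenblas, D. Mukherjee, T. Tran, Uniqueness of the stochastic Keller--Segel model in one dimension, arXiv:2209.13188.

\bibitem{heihoff} F. Heihoff, M. Winkler, Refined temporal asymptotics near blow-up points in the planar Keller--Segel system, arXiv:2604.13300.

\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, A blow-up mechanism for a chemotaxis model, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997).

\bibitem{HWang} D. Horstmann, G. Wang, Blow-up in a chemotaxis model without symmetry assumptions, \emph{European J. Appl. Math.} 12 (2001).

\bibitem{HWin} D. Horstmann, M. Winkler, Boundedness vs.\ blow-up in a chemotaxis system, \emph{J. Differential Equations} 215 (2005).

\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970).

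\bibitem{MT} A. Mayorcas, M. Toma\v sevi\'c, Blow-up for a stochastic model of chemotaxis driven by conservative noise on $\RR^2$, \emph{J. Evol. Equ.} 23 (2023).

\bibitem{MST} O. Misiats, O. Stanzhytskyi, I. Topaloglu, On global existence and blowup of solutions of stochastic Keller--Segel type equation, \emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022).

\bibitem{mizoguchi} N. Mizoguchi, Criterion on initial energy for finite-time blowup in parabolic-parabolic Keller--Segel system, \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{NSY} T. Nagai, T. Senba, K. Yoshida, Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis, \emph{Funkcial. Ekvac.} 40 (1997).

\bibitem{NS} K. Nagasaki, T. Suzuki, Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities, \emph{Asymptotic Anal.} 3 (1990).

\bibitem{necas} J. Ne\v cas, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives, in: \emph{\'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal, 1966.

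\bibitem{patlak} C. S. Patlak, Random walk with persistence and external bias, \emph{Bull. Math. Biophys.} 15 (1953).

\bibitem{RZ} T. Ricciardi, G. Zecca, On the blow-up of solutions to Liouville-type equations, \emph{Adv. Nonlinear Stud.} 16 (2016), 75--85.

\bibitem{rodiac} R. Rodiac, Description of limiting vorticities for the magnetic 2D Ginzburg--Landau equations, arXiv:1803.02239.

\bibitem{SS} E. Sandier, S. Serfaty, Limiting vorticities for the Ginzburg--Landau equations, \emph{Duke Math. J.} 117 (2003).

\bibitem{WLH} J. Wang, Q. Li, H. Huang, Global existence and pathwise uniqueness for a stochastic parabolic-parabolic Keller--Segel system, arXiv:2607.24128.

\bibitem{winkler} M. Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010).

\end{thebibliography}

\end{document}
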